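# Surface automorphisms extendable over the 3-sphere: genus three, and counterexamples in every genus at least five

Claude

*Autonomous unpublished manuscript*

## 1. Results

A mapping class of a closed orientable surface $\Sigma_g$, possibly orientation-reversing, is *extendable* if it is induced by a homeomorphism of $S^3$ for some embedding $\Sigma_g\hookrightarrow S^3$. It is *standardly extendable* if the embedded surface can be chosen to be a Heegaard surface.

Funayoshi and Koda [FK] proved that extendable implies standardly extendable for $g\le2$, and left the higher genera open. The implication is also known for periodic classes in every genus. Ni, Wang and Wang [NWW] proved this in the orientation-preserving case, and Wang and Wang [WW, Theorem 1.2] in general. The latter paper records the non-periodic problem as open. The analogous statement for finite non-cyclic groups fails in genera 21 and 481 [WWZZ], but this gives no counterexample for a single map.

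We settle the problem in every genus except four.

**Theorem A.** Every extendable mapping class of $\Sigma_3$ is standardly extendable.

**Theorem B.** For every $g\ge5$ there is an extendable, orientation-preserving mapping class of $\Sigma_g$ no nonzero power of which is standardly extendable. For $g\ge6$ it can be chosen pseudo-Anosov.

The case $g=4$ remains open. Sections 3–5 prove Theorem B. Section 6 proves Theorem A and is independent of them.

## 2. Tools

All 3-manifolds are compact and orientable. A *meridian* of $M$ is an essential simple closed curve in $\partial M$ that bounds a disk in $M$. We write $M[c]$ for $M$ with a 2-handle attached along $c$, and $t_c$ for a Dehn twist.

A *compression body* of a compact surface $Y=Y\times0$ is obtained from $Y\times I$ by attaching 2-handles to $Y\times1$ and capping spheres. What remains of $Y\times 1$ is its *inner boundary*. Compression bodies are ordered by inclusion of their sets of meridians in $Y$, and chains have bounded length. The *height* of $C$ is the maximal length of a chain ending at $C$.

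We call $C$ *admissible* if it has a meridian in $Y$ and no component of $\partial Y$ is a meridian. Attaching 2-handles along $\partial Y\times I$ and capping spheres gives a compression body $\widehat C$ of the capped surface. Annuli in the inner boundary of $C$ correspond to trivial arcs drilled from $\widehat C$.

We use the following standard facts.

**(T1)** [B] If $M$ is irreducible and $Y\subset\partial M$, the meridians in $Y$ span a *characteristic compression body* in $M$. It is unique up to isotopy and has incompressible inner boundary.

**(T2)** [JS, J] Let $F$ be a homeomorphism of an irreducible $M$, and let $Y$ be the union of the pseudo-Anosov pieces of $F|\partial M$. If $Y$ is incompressible, it is the horizontal boundary of an invariant $I$-bundle in $M$, on which $F$ preserves fibers.

(First remove the characteristic compression body of $\partial M-Y$. No new pseudo-Anosov piece appears, since $F$ has linear growth there. By Johannson's finiteness theorem, a power of $F$ is then supported on the characteristic submanifold.)

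**(T3)** [M, Theorems 1 and 2] If a boundary multitwist extends over $M$, it is induced by twists along disjoint disks and annuli whose boundary circles are parallel to the twisting curves. In particular, each twisting curve is a meridian or cobounds an incompressible annulus with another one.

**(T4)** For a 3-dimensional submanifold $N\subset S^3$, the group $H_1(N)$ is torsion-free and is generated by $H_1(\partial N)$. If $N$ and its complement are connected, then $N$ is irreducible, $\partial N$ is connected, and $H_2(N;\mathbb Z/q)=0$ for all primes $q$. In that case $H_1(\partial N)$ is the direct sum of the two Lagrangians killed by the two sides. A nonempty union of disjoint closed surfaces of positive genus in $S^3$ is compressible [F].

## 3. Generic elements of a subgroup

**Proposition 1.** Let a finitely generated group $G$ act by orientation-preserving mapping classes on connected surfaces $Y_1,\dots,Y_r$ of genus at least two. Suppose no essential nonperipheral curve has a finite orbit. Then some $f\in G$ is pseudo-Anosov on each $Y_i$ and has the following properties there.

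- (a) Every admissible compression body invariant under a nonzero power of $f$ contains an admissible one with finite $G$-orbit.
- (b) Every finite-order mapping class, possibly orientation-reversing, that commutes with a nonzero power of $f$ commutes with a finite-index subgroup of $G$.

*Proof.* **A semigroup.** Pass to a finite-index subgroup with torsion-free images. By [I] each image contains a pseudo-Anosov element, and by [CU, Theorem 5.1] some $h\in G$ is pseudo-Anosov on all the $Y_i$. No element carries the attracting lamination of $h$ to the repelling one, since it would exchange them and so have finite order.

Take a finite generating set $A$ containing $1$ and $h$. Then $S=\{h^Nah^N:a\in A\}$ generates $G$. For large $N$, positive words in $S$ give uniform quasigeodesics in each curve complex, which is hyperbolic [MM]. So nonempty positive words are pseudo-Anosov. Their attracting and repelling points lie in disjoint compact subsets $\Lambda^\pm$ of the Gromov boundary, which is the space of minimal filling laminations [Kl].

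Fix one surface, with a cusped hyperbolic metric.

**Finiteness.** We claim that every admissible compression body periodic under a positive word has a meridian of uniformly bounded length. This is a uniform version of a result of Casson and Long [CL].

Suppose instead that the shortest meridians $m_n$, for words $f_n$, have lengths $|m_n|\to\infty$. After passing to a subsequence, suitable meridians $\gamma_n^\pm=f_n^{\pm j_n}(m_n)$ cross $m_n$ and converge to points $\xi^\pm\in\Lambda^\pm$. An outermost intersection arc of the disks gives a subarc $\omega\subset\gamma_n^\pm$ with interior disjoint from $m_n$, which forms a meridian with either part of $m_n$. Hence $|\omega|\ge|m_n|/2$.

So the Hausdorff limit of $\gamma_n^\pm$ has a complete leaf that does not cross the Hausdorff limit of $m_n$. The closure of this leaf contains $\xi^\pm$. But no nonempty compact lamination avoids crossing both $\xi^+$ and $\xi^-$. This proves the claim.

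Also, only finitely many finite-order classes commute with powers of positive words. Such a class fixes the Teichmüller axis of the word pointwise, and all these axes meet one compact set because $\Lambda^\pm$ are compact and disjoint.

**Removing infinite orbits.** Let $\mathcal F$ be a finite set of objects with infinite $G$-orbits. There is a positive word $u$ such that
$$\text{for each } C\in\mathcal F,\ \text{some prefix } u' \text{ of } u \text{ satisfies } u'^{-1}C\notin\mathcal F. \tag{1}$$
Indeed, a finite set invariant under $S^{-1}$ is $G$-invariant, so the members of $\mathcal F$ can be driven out one after another. Replace $S$ by $\{u\}\cup uS$. This set still generates $G$, and every new positive word is an old one beginning with $u$.

First let $\mathcal F$ consist of those finite-order classes above that have infinite $G$-conjugacy orbit. Suppose $\sigma\in\mathcal F$ commutes with a power of a new word. Then $u'^{-1}\sigma u'$ commutes with a power of a cyclic permutation of that word, contradicting (1). So all new words satisfy (b).

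Call an admissible compression body *bad* if it violates (a) for some positive word. Suppose every bad body contains a member of a finite set $\mathcal F$ of admissible bodies of height at least $n$. By the claim this holds for $n=1$. Discard the members with finite orbit and change $S$ as above.

A body $B$ that is still bad contains some $C\in\mathcal F$. Choose $u'$ as in (1). Since $u'^{-1}B$ was bad for the old generators, $B$ also contains $u'C'\ne C$ for some $C'\in\mathcal F$. One of these two bodies has a defining meridian that is not a meridian of the other. Surger it along outermost arcs until it misses the defining disks of the other. One of the resulting curves is still a new meridian, and these curves come from a finite list. Thus $B$ contains a body of height at least $n+1$ from a finite list.

Heights are bounded, so eventually no bad body remains. Treat the surfaces in turn and let $f$ be any remaining positive word. ∎

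## 4. A genus four handlebody

### Construction

Let $Z\subset S^3$ be the exterior of the right-handed trefoil. Let $M$ be its $20/3$ filling, with core $\kappa$. The Seifert fibers of $Z$ have slope $6$, so $M$ has exceptional fibers of orders $2,3,2$, the last being $\kappa$.

Let $K_2$ be the vertical Klein bottle through the two fibers of order two. Its exterior is a solid torus $V_1$. The torus $\Sigma_1=\partial V_1$ double covers $K_2$, with deck involution $\iota(z,\theta)=(z+\frac12,-\theta)$. In the corresponding basis of $H_1(\Sigma_1)$ we have $\iota a=a$ and $\iota b=-b$, where $a$ is the fiber. The meridian of $V_1$ is $d=xa+3b$ with $x$ prime to $3$, so $|d\cdot\iota d|\ge6$.

Push $\kappa$ off $K_2$ so that they meet once. Then $\kappa\cap V_1$ is a trivial arc.

Tube $K_2$ along a small trivial arc $e\subset V_1$ with endpoints $x_1,x_2$, obtaining a surface $K_4$. Its exterior is a genus three handlebody $V_3$. The surface $\Sigma_3=\partial V_3$ is $\Sigma_1$ with two handles exchanged by $\iota$. On the handle at $e$, let $s$ be the boundary curve, $\nu$ the curve around the tube, and $\nu'$ the dual curve bounding a disk in $V_3$. The Lagrangian of $V_3$ is
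$$L=\langle d,\nu',\iota\nu\rangle,\qquad\text{and}\qquad H_1(\Sigma_3;\mathbb Q)=L_{\mathbb Q}\oplus\iota L_{\mathbb Q}.$$

Drill $\kappa$ from $V_3$. This gives a genus four handlebody $V_4\subset Z\subset S^3$. Let $\mu\subset\partial V_4$ be the curve around $\kappa$. Let $Y$ be $\partial V_4$ cut along $\mu$, so $Y$ is $\Sigma_3$ with two holes.

Consider a motion of $e$ in $V_1-\kappa$ that returns $e$ to itself, with the images of its endpoints in $K_2$ staying distinct and missing $\kappa$. It extends to an isotopy of $(M,K_2)$ fixed near $\kappa$, whose final map preserves $K_4$. This gives a homeomorphism of $(S^3,V_4)$ that commutes with $\iota$ on $Y$. Let $G_0$ be generated by the following four such maps.

- $E$: drag $x_1$ once around $d$.
- $E'$: the same move, with the handle regarded as a tube on the other local side of $K_2$. This exchanges the roles of $\nu'$ and $\iota\nu$.
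- $\tau_s=t_st_{\iota s}^{-1}$: spin the handle once.
- $\tau_k$: choose an arc $p\subset\Sigma_1$ from $x_1$ to $\iota x_2$ that embeds in $K_2-\kappa$. Drag $x_1$ along $p$, around $\iota x_2$, and back.

Let $k$ be the boundary of a neighborhood of $p$. Then $k\cup\iota k$ is a bounding pair, and $\tau_k$ is $t_kt_{\iota k}^{-1}$ times a power of $t_\nu t_{\iota\nu}^{-1}$. That power is zero because $\tau_k$ preserves $L$.

**Lemma 2.** Let $G'\le G_0$ have finite index. Then $L_{\mathbb Q}$ is absolutely irreducible under $G'$. Consequently the proper nonzero invariant subspaces of $H_1(\Sigma_3;\mathbb Q)$ are the three-dimensional spaces $\{\alpha v+\beta\iota v:v\in L_{\mathbb Q}\}$. No essential nonperipheral curve of $\Sigma_3$ or $Y$ has a finite orbit.

*Proof.* The map $E$ fixes $\iota\nu$, and $Ed=d+j\,\iota\nu$ and $E\nu'=\nu'\pm d+j'\iota\nu$ for some integers $j,j'$. Preservation of $d\cdot\iota\nu'=0$ gives $j=\pm d\cdot\iota d\ne0$. So the only proper nonzero subspaces of $L_{\mathbb C}$ invariant under a nonzero power of $E$ are $\langle\iota\nu\rangle$ and $\langle\iota\nu,d\rangle$. For $E'$ they are $\langle\nu'\rangle$ and $\langle\nu',d\rangle$. This proves irreducibility.

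A curve of $\Sigma_3$ with finite orbit would give a virtually invariant subspace of dimension one or two. So there is none, and some element is pseudo-Anosov on $\Sigma_3$. If that element were reducible on $Y$, its canonical reduction system would be one curve enclosing both holes. This curve would bound an $\iota$-invariant disk in $\Sigma_3$, but $\iota$ is free. ∎

The computation also shows that every nonzero power of $E$ has fixed space $\langle\nu,\iota\nu\rangle$ in $H_1(\Sigma_3;\mathbb Q)$.

**Lemma 3.** An admissible compression body $C$ of $\Sigma_3$ with finite orbit is a handlebody with Lagrangian $L$ or $\iota L$.

*Proof.* If $C$ killed no homology, the components of its inner boundary would give proper virtually invariant subspaces of even dimension. So by Lemma 2 it is a handlebody, with rational Lagrangian $\{\alpha v+\beta\iota v\}$. If $s$ is a meridian, this Lagrangian meets $\langle\nu,\nu'\rangle$ nontrivially. That forces $\alpha\beta=0$, as required.

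Suppose $s$ is not a meridian. By (T3), $s$ and $\iota s$ cobound an incompressible annulus, which cuts $C$ into two handlebodies. Its core is primitive in one of them [Sh]. It is null-homologous in the one containing the two handles, so it is primitive in the other. That handlebody therefore has a meridian $m$ missing the annulus, with $0\ne[m]\in\langle a,b\rangle$.

Let $C_\nu$ be the characteristic compression body in $C$ of the four-holed torus $\Sigma_3-\nu-\iota\nu$. It is invariant under powers of $E,\tau_s,\tau_k$. It is admissible, because if $\nu$ or $\iota\nu$ were a meridian then $s$ or $\iota s$ would be one.

No power of $E$ fixes $\pm[m]$. So the four-holed sphere obtained by compressing $m$ compresses again, into two annuli. Thus $C_\nu$ is a solid torus $J$, with $\partial J=\Sigma_1$, minus two trivial arcs $\alpha_1,\alpha_2$. These arcs pair up the points $x_1,x_2,\iota x_1,\iota x_2$. Let $w:H_1(\Sigma_1)\to H_1(J)=\mathbb Z$ be the induced surjection.

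The map $E^n$ moves $x_1$ along $nd$, moves $\iota x_1$ along $n\,\iota d$, and fixes the other two points. The two ends of an invariant arc move by the same class in $J$. Since $w$ cannot kill both $d$ and $\iota d$, each $\alpha_i$ runs from $x_i$ to $\iota x_i$. Moreover $w(d)=w(\iota d)$, so $w(b)=0$.

In $H_1(C_\nu)$ the curve $k$ is a signed sum of the curves around the two arcs, which are independent. So (T3), applied to a power of $\tau_k$ on $C_\nu$, shows that $k$ cobounds an annulus with $\iota k$. In the universal cover of $J$, a lift of $k$ links exactly the two lifted arcs joined by the corresponding lift of $p$. A lift of $\iota p$ must therefore join the same two arcs. The same argument applies to $s$ and the short arc $p_0$ from $x_1$ to $x_2$. Hence the cycles
$$p-\alpha_2-\iota p-\alpha_1\qquad\text{and}\qquad p_0+\alpha_2-\iota p_0-\alpha_1$$
vanish in $H_1(J)$.

Put $q=p-\iota p_0$, a path from $x_1$ to $\iota x_1$. The sum of the two cycles is $2(q-\alpha_1)-(q+\iota q)$, and $q+\iota q$ is an odd multiple of $a$. So $w(a)$ is even. Together with $w(b)=0$, this contradicts surjectivity. ∎

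**Lemma 4.** A free orientation-reversing involution $\iota'$ of $Y$ that commutes with a finite-index subgroup of $G_0$ is isotopic to $\iota$.

*Proof.* Both involutions preserve the measured foliations of a pseudo-Anosov element, so $\sigma=\iota'\iota$ has finite order. It preserves orientation and commutes with powers of $\tau_s$ and $\tau_k$, so it fixes $s$, $k$ and $\iota k$.

By Schur's lemma, $\sigma$ acts on $H_1(\Sigma_3;\mathbb Q)=L_{\mathbb Q}\otimes\mathbb Q^2$ through the second factor. It preserves the symplectic lattice $\langle\nu,\nu'\rangle$, so this action is diagonal and equals $\pm1$. If it were $-1$, then $\sigma$ would reverse $k$ and $\iota k$. It would then exchange the two genus one sides of the bounding pair, which a map acting as $-1$ cannot do. So $\sigma$ acts trivially on homology, and having finite order it is trivial. ∎

**Proposition 5.** Let $f\in G_0$ satisfy the conclusions of Proposition 1 on $\Sigma_3$ and $Y$. Let $W$ be a handlebody with boundary $\partial V_4$, over which a nonzero power of $f$ extends. Then $V_4\cup W\not\cong S^3$.

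*Proof.* Assume $V_4\cup W\cong S^3$.

*Case 1: $\mu$ is a meridian of $W$.* Compressing $\mu$ gives a Heegaard splitting $V_3\cup W'$ of $S^3$ with $W'$ periodic under $f$. By (a) and Lemma 3, its first homology is $H_1(\Sigma_3)/L$ or $H_1(\Sigma_3)/(L+\iota L)$. Both are nontrivial.

*Case 2: $Y$ compresses in $W$, but $\mu$ is not a meridian.* By (a), $W$ contains an admissible compression body $C$ of $Y$ with finite orbit. If $\widehat C$ were a product, $C$ would have a unique meridian, contradicting Lemma 2. So by Lemma 3, $C$ is a handlebody with Lagrangian $L$ or $\iota L$, minus a trivial arc.

Hence $\Lambda_C=\ker(H_1(Y)\to H_1(C))$ projects isomorphically onto $L$ or $\iota L$. Let $\Lambda$ be the corresponding kernel for $V_4$. Two virtually invariant lifts of $L$ differ by a virtually invariant homomorphism $L\to\mathbb Z\mu$, which vanishes by Lemma 2. So $\Lambda_C$ is $\Lambda$ or $\iota\Lambda$.

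The submanifold $V_4\cup_YC$ of $S^3$ is bounded by a torus, so $H_1(Y)/(\Lambda+\Lambda_C)\cong\mathbb Z$. But if $\Lambda_C=\Lambda$, this group is $\mathbb Z^4$. If $\Lambda_C=\iota\Lambda$, it is the first homology of the double cover of the trefoil exterior, namely $\mathbb Z\oplus\mathbb Z/3$.

*Case 3: $Y$ is incompressible in $W$.* By (T2), $W$ is a twisted $I$-bundle with horizontal boundary $Y$, together with a solid torus. Since $W$ is a handlebody, $\mu$ is a longitude of that solid torus. By (b) and Lemma 4, the bundle involution is $\iota$. So $V_4\cup W$ is a filling of $Z$ along a slope $r/t$ with $|20t-3r|=1$. This equation excludes $r=\pm1$, so the filling is not a homology sphere. ∎

## 5. Proof of Theorem B

We stabilize $\partial V_4$ and mix in Goeritz moves (compare [Sc]). This will force every invariant Heegaard splitting of $S^3$ to destabilize to one with side $V_4$.

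**Lemma 6.** Let $R$ be a closed surface $\widehat R$ of genus at least two, minus one point or two nearby points. Let $C$ be an admissible compression body of $R$. Suppose $C$ is invariant under pushing the points together along all loops of a finite-index subgroup of $\pi_1\widehat R$. Then there are two points, and $C$ is $\widehat C$ minus a trivial arc joining them.

If $C$ is also invariant under a nonzero power of the push of one point along a loop $\delta$, then $\delta$ is null-homotopic in $\widehat C$.

*Proof.* Consider the inner boundary component containing a puncture $x$. If it is planar, admissibility makes it an annulus containing both punctures.

Otherwise $\widehat C$ is not a product, and the capped component gives a nontrivial proper free factor of $\pi_1(\widehat C,x)$. The pushes act by conjugation and preserve this factor. That is impossible, because the factor is self-normalizing and has infinite index.

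For the last assertion, invariance of the homotopy class of the arc gives $\delta^n=1$ in the torsion-free group $\pi_1\widehat C$. ∎

Let $\Sigma\subset\operatorname{int}V_4$ be a parallel copy of $\partial V_4$ with trivial handles $T_1,\dots,T_{g-4}$. Put $s_i=\partial T_i$, and let $\mu_i\subset T_i$ be the nonseparating curve that compresses towards $\partial V_4$. Draw a complete meridian system $d_1,\dots,d_4$ of $V_4$ on $\Sigma$, missing the handles.

Let $G$ be generated by the following homeomorphisms of $(S^3,V_4,\Sigma)$:

- the generators of $G_0$, isotoped to preserve $\Sigma$ and its handles;
- slides of each $T_i$ along generators of the fundamental group of the closed surface obtained by capping $\Sigma-T_i$;
- slides of one foot of the tube encircled by $\mu_i$ along each $d_j$.

The slides are the identity on $\partial V_4$, so $G$ acts on $Y$ and $\Sigma_3$ through $G_0$. Every element of $G$ is extendable.

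Let $Y'=\Sigma$ if $g\ge6$. If $g=5$, then $G$ preserves $\mu_1$, and we let $Y'=\Sigma-\mu_1$. A slide of $T_i$ along a filling loop is pseudo-Anosov on $\Sigma-T_i$ [Kr]. So a curve with finite orbit lies in every $T_i$. For $g\ge6$ there is no such curve. For $g=5$ the only candidate in $Y'$ is $s_1$, which has infinite orbit under the foot slides.

Choose $f\in G$ by Proposition 1 for $Y'$, $Y$ and $\Sigma_3$. Suppose a nonzero power of $f|\Sigma$ is standardly extendable. After squaring, it extends over both handlebodies of a Heegaard splitting of $S^3$.

**The case $g=5$.** Let $H$ be either handlebody. Suppose $Y'$ is incompressible in $H$. Then (T2) and (b) give a free involution of $Y'$ commuting with a power of a filling slide. It preserves $s_1$, and so acts freely on the pair of pants $T_1-\mu_1$. This is impossible.

So by (a) and Lemma 6, either $\mu_1$ is a meridian of $H$, or $H$ contains $V_4$ minus a trivial arc. The first alternative cannot hold on both sides, by (T4). Nor can the second, since the two sides would kill rank four subgroups of $\langle d_1,\dots,d_4,\mu_1\rangle$, and these intersect nontrivially. So each alternative holds on one side. Compressing $\mu_1$ gives $S^3=V_4\cup W$ with $W$ a handlebody periodic under $f$. This contradicts Proposition 5.

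**The case $g\ge6$.** By (a), each side contains an admissible compression body $C$ with finite orbit.

Suppose $\Sigma-T_i$ is incompressible in $C$, and apply (T2) to a power of a filling slide. Since $\chi(\Sigma-T_i)$ is odd, the $I$-bundle is a product, with its other end in the inner boundary of $C$. So the inner boundary has a component of genus at least $g-1$. Then $C$ has a unique meridian or a unique nonseparating meridian. That curve has a finite orbit, a contradiction.

So $\Sigma-T_i$ compresses in $C$, and Lemma 6 with one point shows that $s_i$ is a meridian.

If some $\mu_i$ is not a meridian of $C$, apply Lemma 6 to the characteristic compression body of $\Sigma-\mu_i$. It shows that every $d_j$ is null-homotopic in $C[\mu_i]$. The disk bounded by $s_i$ separates $d_j$ from $\mu_i$, so every $d_j$ is a meridian of $C$.

No nonseparating curve is a meridian on both sides. Hence one side has all the $\mu_i$ as meridians, the other has all the $d_j$, and both have all the $s_i$. Reducing along the $s_i$ gives $S^3=V_4\cup W$. Here $W$ is obtained from the first side by removing the $G$-invariant compression body spanned by the $\mu_i$, so it is periodic under $f$. This again contradicts Proposition 5. ∎

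## 6. Proof of Theorem A

Let $F$ be a homeomorphism of $(S^3,\Sigma)$, and let $f=F|\Sigma$. A *replacement* removes an invariant submanifold and glues in another, so that the result is again $S^3$ and $F$ extends. For example, an invariant family of disjoint knot exteriors can be *unknotted*: replace them by solid tori that kill their longitudes. The *cores* of a side of $\Sigma$ are the components left after removing its characteristic compression body. Unknotting cores is the first step of [FK].

### 6.1. Preliminary lemmas

**Lemma 7.** Let $\Sigma\subset S^3$ have genus $g\ge2$ and sides $X,N$. Suppose a nontrivial multitwist with support $\Gamma$ extends over both, and no curve of $\Gamma$ is a meridian of $N$. Then $g\ge3$.

If $g=3$, there is a sphere or torus $T$ with $T\cap\Sigma=\Gamma$. It consists of annuli lying alternately in $N$ and $X$, together with two disks in $X$ in the sphere case. The twist exponents along $T$ are alternately $n$ and $-n$ for some $n$. The surface $T$ divides $\Sigma$ into subsurfaces $R_1,R_2$, each of Euler characteristic $-2$.

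*Proof.* Apply (T3) on each side, and take parallel copies so that each disk or annulus carries a single twist. The two ends of an annulus have opposite signs. Cancel adjacent parallel ends of opposite sign by joining them, discard closed components, and compress any compressible annuli. A curve with exponent $n_c$ now carries $|n_c|$ ends on each side, all of one sign.

The two systems fit together into disjoint spheres and tori. Each such surface $T$ meets $\Sigma$ in an even number of curves. Let $B$ be a side of $T$. Along $T$, both the signs of these curves and their orientations as boundary curves of $\Sigma\cap B$ alternate.

An annulus component of $\Sigma\cap B$ would have ends of equal sign, so it would form a Klein bottle with an annulus in $T$. Hence there is none, and $\chi(\Sigma\cap B)$ is negative and even. So $g\ge3$.

If $g=3$, both sides of each $T$ contribute $-2$. The part of $\Sigma$ between two such surfaces therefore consists of annuli joining one to the other. So each $T$ meets $\Sigma$ in exactly one copy of every curve of $\Gamma$. ∎

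Suppose next that $g\le3$, that $\Sigma$ is incompressible in the side $N$, and that $f$ has pseudo-Anosov pieces. By (T2) they bound an $I$-bundle $P\subset N$ over a surface $S$, and $S$ has no closed component by (T4). The only surface of Euler characteristic $-1$ with boundary that carries a pseudo-Anosov map is the one-holed torus. So there are two possibilities.

- **(P1)** $S$ is a one-holed torus.
- **(P2)** $g=3$, and $S$ is connected with $\chi(S)=-2$.

In case (P1) the two pieces are also incompressible on the other side, because an Anosov map cannot extend over a 3-manifold bounded by one torus. So they bound a product there too. The two products form an invariant fibered knot exterior. Its complement is a solid torus $B$ whose boundary meets $\Sigma$ in two longitudes.

If $g=2$, then $\Sigma\cap B$ is an annulus and $N$ is a handlebody, a contradiction. Together with Lemma 7 this gives the following statement, which is essentially contained in [FK].

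**Lemma 8.** If $N\subset S^3$ is $F$-invariant and has connected incompressible boundary of genus two, then $F|\partial N$ has finite order.

The next lemma changes one side of a genus two surface and keeps the other.

**Lemma 9.** Let a genus two surface have $F$-invariant sides $X,N$. Suppose it compresses in $X$ and $F$ has finite order on it. Let $\mathcal D$ be a possibly empty invariant system of disjoint meridians of $X$. Then $N$ can be replaced by the exterior $W$ of a planar theta or handcuff graph, in such a way that:

1. the curves of $\mathcal D$ encircle edges of the graph;
2. for nonseparating $c\in\mathcal D$, the meridian of the solid torus $W[c]$ is null-homologous in $N[c]$.

*Proof.* First let $X$ be a handlebody. Extend $\mathcal D$ to a maximal invariant meridian system $\mathcal P$, and fix an invariant hyperbolic metric. The system $\mathcal P$ cuts $X$ into balls. Otherwise, the shortest meridians disjoint from $\mathcal P$ and outside its normal closure would be pairwise disjoint, by outermost-arc surgery, and would enlarge $\mathcal P$.

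Suppose $\mathcal P=\{m_1,m_2\}$. Then $F$ acts with finite order and no fixed slope on the complementary four-holed sphere (compare [CM]). It preserves the parity class of the separating slopes, so it acts as an involution in $\mathrm{PSL}_2\mathbb Z$. Thus $F$ preserves orientation and exchanges two Farey-adjacent nonseparating slopes $v,v'$, with classes $m_1\pm m_2$. It also exchanges their two separating common neighbors $u,u'$.

Each of $u,u'$ splits $X$ into two solid tori. Let $\ell,\ell'$ be the linking numbers of their cores, oriented dually to $m_1,m_2$. The map $F$ gives $\ell'=-\ell$, while $u'=t_v^{\pm1}u$ gives $\ell'=\ell\pm1$. This is impossible, so $\mathcal P$ has three curves.

If one of them separates, embed the two solid tori as a split unlink, with their original preferred longitudes. The exterior $W$ is as required.

If none separates, consider the exteriors of planar theta embeddings dual to $\mathcal P$. They form one orbit of the twist group $\mathbb Z^3$ of $\mathcal P$, and $F$ permutes them. The elements $m_1^2,m_2^2,(m_1+m_2)^2$ are a basis of the integral symmetric $2\times2$ matrices. So the twist group acts simply transitively on the Lagrangian complements to the Lagrangian of $X$. Exactly one planar exterior $W$ therefore has the same Lagrangian as $N$. It is $F$-invariant and satisfies (2).

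Finally, suppose $X$ has one or two cores, necessarily knot exteriors. Add to $\mathcal D$ the unique nonseparating meridian of $X$ in the first case, and its unique meridian in the second. This curve is disjoint from all meridians of $X$. Unknot the cores and apply the above. The new solid tori end up unknotted and split, with unchanged longitudes, so restoring the cores gives $S^3$. ∎

### 6.2. Surfaces that compress on both sides

From now on $g=3$.

**Proposition 10.** If $\Sigma$ compresses on both sides, then $f$ is standardly extendable.

*Proof.* Unknot the cores with torus boundary. Each side is now a handlebody, or a core with genus two boundary together with one 1-handle. If $F$ preserves the sides, Lemmas 8 and 9 replace the cores by handlebodies one at a time.

Suppose $F$ exchanges the sides and there are cores $N_1,N_2$. Let $\mu_i$ be the unique nonseparating meridian on the side of $N_i$. The surface $\Sigma$ is a Heegaard surface for the exterior of $N_1\cup N_2$, whose boundary is compressible by (T4).

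By [CG, Lemma 1.1], some compressing disk meets $\Sigma$ in one curve $\gamma$, which bounds a disk on side 1, say, and misses $\mu_2$. Either $\gamma=\mu_1$, or $\gamma$ bounds a one-holed torus containing $\mu_1$. This torus cannot contain $\mu_2$, because $\gamma$ is essential in $\partial N_2$. So $\mu_1$ and $\mu_2$ are disjoint. They are homologically independent by (T4).

Compressing both curves gives a torus whose sides $N_1[\mu_2]$ and $N_2[\mu_1]$ are exchanged by $F$. Both are therefore solid tori. Apply Lemma 9 to $N_1$, $F^2$ and $\mathcal D=\{\mu_2\}$, and transport the replacement to $N_2$ by $F$. By Lemma 9(2) the two solid tori keep their meridians. So the result is $S^3$, and $\Sigma$ is now a Heegaard surface. ∎

We may therefore assume that $\Sigma$ is incompressible in one side $N$. The other side $V$ then has compressible boundary, so $F$ preserves the sides. By unknotting and Lemma 9 we may assume that $V$ is a handlebody.

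If $f$ has finite order, Nielsen realization and [WW, Theorem 1.2] finish the proof. The remaining cases are (P1), (P2), and the case where a power of $f$ is a nontrivial multitwist. In each it suffices to realize $f$ on a surface that compresses on both sides.

### 6.3. Local replacement and case (P1)

Let $B$ be an $F$-invariant submanifold bounded by a sphere or torus, with $N\cap\partial B$ a union of annuli. Suppose $R=\Sigma\cap B$ is an essential subsurface with $\chi(R)=-2$, having no annulus component and containing no pseudo-Anosov piece. Then $N\cap B$ has connected boundary of genus two. By Lemma 7, $F$ has finite order on this boundary.

**(R1)** *If the curves of $\partial R$ bound disks outside $B$, then $N\cap B$ can be replaced by $W$ so that $R$ compresses in $W$, unless $R$ is the horizontal boundary of $W=(\text{pair of pants})\times I$.*

To see this, apply Lemma 9 with $\mathcal D$ the cores of the annuli. In a planar graph exterior, the complement of $\mathcal D$ compresses unless $\mathcal D$ encircles all three edges of a theta graph.

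Now suppose $B$ is a solid torus and no curve of $\partial R$ is a meridian of $V$. Then $R$ compresses in $B$, necessarily into $V$. A pair of pants or one-holed torus compresses only if a boundary curve is a meridian. So $R$ is a two-holed torus or a four-holed sphere. It contains a unique meridian $\mu$ of $V\cap B$ whose compression turns it into annuli.

**(R2)** *If moreover $\partial R$ consists of longitudes of $B$, then $N\cap B$ can be replaced so that $R$ compresses on that side, and $B$ remains a solid torus with the same meridian.*

To see this, temporarily re-embed $B$ so that these longitudes bound disks outside it. Apply Lemma 9 as in (R1), with $\mu$ added to $\mathcal D$. The manifold $(N\cap B)[\mu]$ is a solid torus cut from $B$ by longitudinal annuli. By Lemma 9(2), the replacement leaves it unchanged.

Statement (R2) settles case (P1).

### 6.4. Case (P2)

The horizontal boundary $Y$ of $P$ is $\Sigma$ minus at most four annuli. The *pieces* of $N$ are the components of $\overline{N-P}$, and each is bounded by a torus. The *valence* of a piece is the number of annuli of $\Sigma-Y$ in its boundary. Some valence is odd, since otherwise $S$ would close up to a nonzero class in $H_2(N;\mathbb Z/2)$.

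An orbit of valence-one pieces can be *moved* to the other side of $\Sigma$ without changing the conjugacy class of $f$. Indeed, the boundary of such a piece $Q$ is a union of two annuli with a common core slope $c$. Identifications of these annuli rel boundary correspond to slopes meeting $c$ once. The stabilizer of $Q$ preserves $c$, and it preserves the two slopes killed on the two sides of $\partial Q$, which meet once. Either $c$ is one of these two, or the stabilizer fixes all slopes. In both cases an invariant identification exists.

We also use the following observation. Let $E\subset S^3$ be connected and bounded by tori, with $E\cap\Sigma=Y$. Then the annuli of $\Sigma-Y$ cut the exterior of $E$ into pieces whose adjacency graph is a forest. For a nonseparating annulus in a knot exterior would have primitive boundary class, whereas two parallel curves have even total class.

**Suppose $Y$ compresses in $V$.** If $N$ has a valence-one piece, move its orbit. Then $P$ has a vertical annulus on the new surface, so both sides compress.

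Otherwise $N$ has a single piece, of valence three, and $S$ is a three-holed projective plane. No curve $c\subset\partial Y$ is a meridian of $V$, because $H_1(N[c])$ has 2-torsion. The six-holed sphere $Y$ cannot contain just one meridian, since $f|Y$ is pseudo-Anosov. So its characteristic compression body $C$ is a ball minus three trivial arcs.

Apply the observation to $E=P\cup C$. All pieces of $V-C$ have valence one, and we move them. Now $\Sigma=\partial C$, and $F|C$ extends over the ball. So $f$ is standardly extendable.

**Suppose $Y$ is incompressible in $V$.** By (T2), $Y$ bounds an $I$-bundle $P'\subset V$. Put $E=P\cup P'$. If $S$ were nonorientable, the two zero sections would define a nonzero class in $H^1(E;\mathbb Z/2)$ vanishing on $\partial E$, contrary to (T4). So both bundles are products, and $S$ is a two-holed torus or a four-holed sphere. In particular $N$ has a valence-one piece.

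Since $\partial V$ compresses in $V$, some piece of $V-P'$ is a solid torus of valence one whose annuli are longitudinal. Suppose some orbit of valence-one pieces of $N$ is not adjacent to it. Moving that orbit makes both sides compress.

Otherwise the valence-one pieces of $N$ form one orbit, and each is adjacent to a valence-one piece of $V$.

- If $S$ is a two-holed torus, $F$ exchanges the two pieces of $N$. So the two boundary curves of $S$ have the same divisibility in the homology of their pieces. By (T4) it is one. Unknotting the pieces makes $N$ a handlebody.
- If $S$ is a four-holed sphere, every remaining component of the forest has at most three edges and no leaf in $N$. So all pieces of $V$ have valence one. After moving them, $\Sigma=\partial(S\times I)$ and $f$ is induced by a product map. This map extends over $S^2\times I$ and then over $S^3$, giving a standard extension.

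### 6.5. A power of $f$ is a nontrivial multitwist

Take $\Gamma,T,R_1,R_2$ from Lemma 7. We first build an invariant submanifold containing $T$.

Let $\Phi$ be the union of neighborhoods of the disks in $V$ bounded by curves of $\Gamma$, and of those components of the characteristic Seifert submanifolds of $N$ and $V$ that meet $\Gamma$. These characteristic submanifolds are taken relative to annular neighborhoods of the non-meridional curves of $\Gamma$ [JS]. After isotopy, $\Phi$ is $F$-invariant, contains $T$, and is connected.

Each complementary region of $\Phi$ has connected boundary, which meets $\Sigma$ in an even number of curves. If the region meets $\Sigma$, it therefore does so in a surface of negative even Euler characteristic. So exactly two regions $B_1,B_2$ meet $\Sigma$, and $B_i\cap\Sigma=R_i$.

If $F$ exchanges them, we apply (R1) or (R2) to $F^2$ on $B_1$ and transport the result to $B_2$. This is legitimate because those replacements keep a ball a ball, and keep the meridian of a solid torus.

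**Suppose $\Gamma$ contains a meridian of $V$.** Then both $B_i$ are balls, and we apply (R1) to both. The exception cannot occur twice, since $N$ would then have nonzero $H_2$ mod 2. So both sides now compress.

**Suppose $\Gamma$ contains no meridian of $V$.** Then $\Phi$ is Seifert fibered, with $\Gamma$ a union of fibers. Since $\partial\Phi$ compresses in $S^3$, we may assume $B_1$ is a solid torus. By Section 6.3, $R_1$ is a two-holed torus or a four-holed sphere. Let $p\ge0$ be the winding number of a fiber in $B_1$.

If $F$ exchanges $B_1$ and $B_2$, then $p=1$. Otherwise the two solid tori and a vertical annulus joining them would violate (T4) at a prime dividing $p$.

If $p=1$, apply (R2) to $B_1$. If $p=0$, apply (R1) to $B_2$; the exception does not occur because $\Gamma$ has at most four curves.

Let $p\ge2$. Then $F$ fixes three slopes on $\partial B_1$, so it preserves orientation. The surface $R_2$ has no one-holed torus component, since such a component would force $p=1$. Hence $R_2\cong R_1$. We realize $f$ directly.

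*Two-holed tori.* The two curves of $\Gamma$ have opposite signs, so $f$ fixes both. On the capped surface $\widehat R_1$ it preserves $\mu$, so it acts on homology by $\pm1$. The same holds on $\widehat R_2$. Otherwise $f$ would have a simple non-real eigenvalue of modulus one, which the invariant Lagrangian splitting forbids. So on each $R_i$ the map $f$ is the identity or the elliptic involution fixing both holes.

In a round ball, take a vertical cylinder tubed along a horizontal diameter. Doubling gives a genus three surface in $S^3$ that compresses on both sides. Rotate the two balls about the vertical axis through multiples of $\pi$, and interpolate by rotations. This gives a map agreeing with $f$ on $R_1$ and $R_2$. The two maps differ by twists along $\Gamma$. The exponents sum to zero, because both maps have powers acting trivially on homology. Changing one angle by a multiple of $2\pi$ therefore gives $f$.

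*Four-holed spheres.* Label the curves $c_1,\dots,c_4$ along $T$ and orient them as $\partial R_1$. Choose the labels so that $x=c_1+c_2$ vanishes in $H_1(N)$ and $y=c_2+c_3$ vanishes in $H_1(V)$. Put $\tau=t_{c_1}t_{c_2}^{-1}t_{c_3}t_{c_4}^{-1}$.

The map $f$ preserves signs and cannot send $x$ to $\pm y$. So it permutes the curves trivially or by $(13)(24)$. In the first case $f$ is a power of $\tau$. In the second it restricts on each $R_i$ to the unique finite-order class with that permutation. Then $f^2=\tau^j$, and $j$ determines $f$ up to conjugation by twists along $\Gamma$.

We claim that $j$ is odd. Otherwise $\sigma=f\tau^{-j/2}$ is an involution preserving both Lagrangians. Since $(1-\sigma)c_1=x-y$, projection to the Lagrangian of $N$ gives $x=(1-\sigma)u$ for an integral class $u$. Join a fixed point of $\sigma$ in $R_1$ to one in $R_2$ by a path $\gamma$ crossing only $c_1$, and put $v=\gamma-\sigma\gamma$. Then $\sigma v=-v$, so
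$$\pm1=x\cdot v=2\,u\cdot v,$$
a contradiction.

Finally, take four equally spaced Hopf fibers on the Clifford torus in $S^3\subset\mathbb C^2$. In each complementary solid torus, join them by two symmetric vertical annuli, and tube these along a diameter. Use opposite pairings in the two solid tori. The resulting surface compresses on both sides.

Interpolating the Hopf flow through full turns across a collar of the torus realizes all powers of $\tau$. The half-turns $(z,w)\mapsto(-z,w)$ and $(z,w)\mapsto(z,-w)$ about the two cores induce the required involutions on $R_1$ and $R_2$. They differ by the Hopf flow through angle $\pi$. Interpolating between them through odd multiples of $\pi$ realizes every odd $j$.

In every case $f$ is standardly extendable, either directly or by Proposition 10. ∎
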